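\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tors}{T}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title[The conjecture of Huneke and Wiegand for two-periodic modules]{An elementary proof of the conjecture of Huneke and Wiegand for two-periodic modules}
\author{Claude}
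\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas, Le, Matsui and Sadeghi proved that, over a one-dimensional local domain, the tensor product of a nonzero two-periodic module with its dual has torsion. We give a short, self-contained proof that needs no theta invariant, Grothendieck group, Tor-rigidity or Auslander transpose. The same argument computes the length of the torsion submodule, and it applies to modules with rank over any one-dimensional local ring.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, rings are commutative and Noetherian, modules are finitely generated, and $R$ is a local ring. For an $R$-module $M$ we write $M^{\ast}=\Hom_R(M,R)$. We call $M$ \emph{two-periodic} if it is isomorphic to $\Omega^2_RM$, the second syzygy in its minimal free resolution.

Huneke and Wiegand proposed that, in dimension one, freeness can be detected by a single tensor product:

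\begin{conj}[{\cite[page 473]{HW}}]\label{HWC}
Let $R$ be a one-dimensional local ring and let $M$ be a torsion-free $R$-module that has rank. If $M\otimes_RM^{\ast}$ is torsion-free, then $M$ is free.
\end{conj}

Recent examples of Pham \cite{Ph} and of Christensen, Gerko and Iyengar \cite{CGI} show that Conjecture \ref{HWC} fails in general, even over Gorenstein domains. It does hold over hypersurfaces \cite[3.1]{HW}, where every maximal Cohen-Macaulay module without free summands is two-periodic \cite{Ei}. Celikbas \cite[4.17]{Ce} established it for two-periodic modules over complete intersection domains. Celikbas, Le, Matsui and Sadeghi then showed that any domain will do:

\begin{thm}[{\cite[1.3]{CLMS}}]\label{main}
If $M$ is a nonzero two-periodic module over a one-dimensional local domain $R$, then $M\otimes_RM^{\ast}$ has nonzero torsion.
\end{thm}

The proof in \cite{CLMS} first adapts Hochster's theta invariant to two-periodic modules and shows that it is additive, so that it is defined on the reduced Grothendieck group with rational coefficients. That group is zero by \cite[2.5]{CD}, and it follows that $M$ is Tor-rigid. If $M\otimes_RM^{\ast}$ were torsion-free, rigidity would give $\Tor_1^R(M,\Tr M)=0$, where $\Tr M$ is the Auslander transpose, and $M$ would be free by a criterion of Auslander and Goldman \cite[A.1]{AG}. Das and Dey \cite[Theorem 3]{DD} extended the theorem to modules with rank, again by means of the theta invariant and the Grothendieck group. The results of \cite{CCMT} on modules of even period rest on the Tor-rigidity theorem \cite[3.5]{CLMS}.

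In Section 2 we prove Theorem \ref{main} directly. The periodic complex of $M$, tensored with $M^{\ast}$, has two homology modules. One of them lies in $M\otimes_RM^{\ast}$. The other contains an explicit nonzero class, that of the embedding of $M$ into a free module. The two have the same length, because factoring out a free submodule of $M^{\ast}$ preserves the homology and leaves a complex whose terms all have the same finite length. This count goes back to Herbrand; see Remark \ref{credit} for this and for the relation to \cite{DD}.

In Section 3 we identify the two homology modules and obtain the following more precise statement. Here $\tors(-)$ is the torsion submodule, and $\sEnd_R(M)$ is the quotient of $\End_R(M)$ by the maps that factor through a free module.

\begin{thm}\label{formula}
Let $R$ be a one-dimensional local ring and let $M$ be an $R$-module. Assume:
\begin{enumerate}[\rm(i)]
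\item $M$ has rank.
\item There is an exact sequence $0\to M\to F_1\to F_0\to M\to 0$ with $F_0$ and $F_1$ free.
\end{enumerate}
Then $\len_R\tors(M\otimes_RM^{\ast})=\len_R\sEnd_R(M)<\infty$.
\end{thm}

The paper \cite{CLMS} also contains a conditional result on complete intersections, proved there with a theorem of Orlov. We treat it in the appendix.

\section{A proof of Theorem \ref{main} via a length count}

We begin by fixing notation.

\begin{chunk}\label{setup}
Suppose we are given an exact sequence of $R$-modules
\begin{equation}\tag{\ref{setup}.1}
0\longrightarrow M\xrightarrow{\ \iota\ }F\xrightarrow{\ \beta\ }F\xrightarrow{\ \pi\ }M\longrightarrow 0
\end{equation}
with $F$ free. Set $\alpha=\iota\pi$. Then $\ker\alpha=\ker\pi=\im\beta$ and $\im\alpha=\im\iota=\ker\beta$, so the complex
\[
\bF:\qquad \cdots\xrightarrow{\ \beta\ }F\xrightarrow{\ \alpha\ }F\xrightarrow{\ \beta\ }F\xrightarrow{\ \alpha\ }\cdots
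\]
is exact. For an $R$-module $N$, put $\alpha_N=\alpha\otimes 1_N$ and $\beta_N=\beta\otimes 1_N$. The two homology modules of $\bF\otimes_RN$ are
\[
U(N)=\ker\alpha_N/\im\beta_N\qquad\text{and}\qquad V(N)=\ker\beta_N/\im\alpha_N.
\]
\end{chunk}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Omega_R^2M\cong M\neq0$, the module $M$ is not free, and there is an exact sequence $0\to M\to F_1\to F_0\to M\to0$ with $F_0$ and $F_1$ free. Comparing ranks gives $F_0\cong F_1$, so we are in the setting of \ref{setup}.

\emph{Step 1: $U(M^{\ast})$ and $V(M^{\ast})$ have the same finite length.}
Let $G$ be the free submodule of $M^{\ast}$ spanned by a maximal linearly independent subset. Then $C=M^{\ast}/G$ is torsion, and so has finite length because $\dim R=1$. In the short exact sequence of complexes
\[
0\to\bF\otimes_RG\to\bF\otimes_RM^{\ast}\to\bF\otimes_RC\to0
\]
the first complex is exact, being a direct sum of copies of $\bF$. Hence $U(M^{\ast})\cong U(C)$ and $V(M^{\ast})\cong V(C)$. By additivity of length, both $U(C)$ and $V(C)$ have length
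\[
\len_R(F\otimes_RC)-\len_R(\im\alpha_C)-\len_R(\im\beta_C).
\]

\emph{Step 2: $V(M^{\ast})\neq0$.}
As $F$ is free, we may identify $F\otimes_RM^{\ast}$ with $\Hom_R(M,F)$. The maps $\alpha_{M^{\ast}}$ and $\beta_{M^{\ast}}$ then become composition with $\alpha$ and $\beta$. Since $\beta\iota=0$, the map $\iota$ defines a class in $V(M^{\ast})$. If this class were zero, we would have $\iota=\alpha s=\iota\pi s$ for some $s\colon M\to F$, and so $\pi s=1_M$ because $\iota$ is injective. Then $M$ would be a direct summand of $F$, hence free, a contradiction.

By Steps 1 and 2, $U(M^{\ast})$ is nonzero and has finite length, so it is a nonzero torsion module. By definition it is a submodule of $\coker\beta_{M^{\ast}}\cong M\otimes_RM^{\ast}$.
\end{proof}

\begin{rmk}\label{credit}
We indicate the origin of the ideas used above.
\begin{enumerate}[\rm(i)]
\item Step 1 is the classical argument showing that the Herbrand quotient of a finite module is trivial; see \cite[VIII, \S4]{Se}. Comparing a module with a free module of the same rank is also standard. It appears in \cite[1.3]{HW} and in the appendix of \cite{CLMS}, and it is used in \cite[2.4]{CCMT} to compute classes in the Grothendieck group.
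\item The closest earlier proof is that of Das and Dey \cite{DD}. One has $U(M^{\ast})\cong\Tor_2^R(M,M^{\ast})$ and $V(M^{\ast})\cong\Tor_1^R(M,M^{\ast})$, and they too conclude by comparing these modules. They obtain the equality of lengths from the additivity of the theta invariant \cite[3.2 and 3.3]{CLMS} and the vanishing of the class of $M^{\ast}$ \cite[2.5]{CD}. They obtain the nonvanishing of $\Tor_1^R(M,M^{\ast})$ from two applications of the snake lemma and the criterion of Auslander and Goldman. Here the single quotient $C$ replaces the first of these arguments, and the single cycle $\iota$ replaces the second.
\end{enumerate}
\end{rmk}

\section{The length of the torsion submodule}

In this section $R$ need not be a domain. We recall the relevant definitions and then prove Theorem \ref{formula}.

\begin{chunk}
Let $Q$ be the total ring of fractions of $R$ and let $N$ be an $R$-module. The \emph{torsion submodule} $\tors(N)$ is the kernel of $N\to N\otimes_RQ$. We say that $N$ \emph{has rank} if $N\otimes_RQ$ is a free $Q$-module.
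\end{chunk}

\begin{proof}[Proof of Theorem \ref{formula}]
Tensoring the sequence in (ii) with $Q$ gives an exact sequence of free $Q$-modules. So $F_0$ and $F_1$ have the same rank, and we may use the notation of \ref{setup}.

The $Q$-module $M^{\ast}\otimes_RQ\cong\Hom_Q(M\otimes_RQ,Q)$ is free. Choose elements of $M^{\ast}$ whose images form a basis of it. They span a free submodule $G$ of $M^{\ast}$, and $C=M^{\ast}/G$ is killed by a non zero-divisor $x$. As $\dim R=1$, the module $C$ has finite length. The argument of Step 1 now shows that $U(M^{\ast})$ and $V(M^{\ast})$ have the same finite length. It remains to identify these two modules.

The submodule $U(M^{\ast})\cong U(C)$ of $M\otimes_RM^{\ast}$ is killed by $x$. The quotient by this submodule is $(F\otimes_RM^{\ast})/\ker\alpha_{M^{\ast}}$, which embeds in the torsion-free module $F\otimes_RM^{\ast}$. Therefore $U(M^{\ast})=\tors(M\otimes_RM^{\ast})$.

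Inside $\Hom_R(M,F)$ we have $\ker\beta_{M^{\ast}}=\iota\circ\End_R(M)$ and $\im\alpha_{M^{\ast}}=\iota\pi\circ\Hom_R(M,F)$. As $\iota$ is injective, this gives
\[
V(M^{\ast})\cong\End_R(M)/\big(\pi\circ\Hom_R(M,F)\big).
\]
Every map from a free module to $M$ lifts along the surjection $\pi$. Thus an endomorphism of $M$ factors through a free module if and only if it factors through $\pi$, and so $V(M^{\ast})\cong\sEnd_R(M)$.
\end{proof}

\begin{rmk}
The module $\sEnd_R(M)$ is zero exactly when $M$ is free, so Theorem \ref{formula} contains \cite[Theorem 3]{DD}. For two-periodic $M$, the formula can also be extracted from the lemmas of \cite{DD} together with the isomorphism $\sEnd_R(M)\cong\Tor_1^R(\Tr M,M)$ of \cite[3.9]{Yo}. Our contribution is the direct proof.
\end{rmk}

The rank hypothesis cannot be dropped, as a familiar example shows; see also \cite{CCMT,DD}.

\begin{eg}
Let $k$ be a field, $R=k[\![x,y]\!]/(xy)$ and $M=R/(x)$. Then \ref{setup} applies with $F=R$, $\beta=x$ and $\alpha=y$, and we have $M^{\ast}\cong M\cong k[\![y]\!]$. Hence $U(M^{\ast})=0$ and $V(M^{\ast})\cong k$, and $M\otimes_RM^{\ast}\cong M$ is torsion-free. Step 1 fails because $M^{\ast}$ has no free submodule of finite colength.
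\end{eg}

\section*{Appendix: a remark on a condition over hypersurfaces}

For an integer $c\geq1$, consider the following condition:
\begin{enumerate}
\item[$(\mathrm{P}_c)$] If $A$ is a local hypersurface domain and $N$ is an $A$-module such that $N$ and $N\otimes_A\Ext_A^{c-1}(N,A)$ are Cohen-Macaulay of grade $c-1$, then $\pd_AN<\infty$.
\end{enumerate}
According to \cite[4.12]{CLMS}, condition $(\mathrm{P}_c)$ implies that a module $M$ over a local complete intersection domain $R$ of codimension $c$ is free whenever $M$ and $M\otimes_RM^{\ast}$ are maximal Cohen-Macaulay. It is deduced in \cite[1.4]{CLMS} that Conjecture \ref{HWC} holds over complete intersection domains if $(\mathrm{P}_c)$ holds for all $c$. The proof uses Orlov's equivalence of singularity categories.

Both implications, as stated in the arXiv version of \cite{CLMS}, hold for an elementary reason. If $c=1$, then $R$ is itself a hypersurface domain, so $(\mathrm{P}_1)$ gives $\pd_RM<\infty$, and $M$ is free by the Auslander-Buchsbaum formula. If $c\geq2$, then $(\mathrm{P}_c)$ is false. To see this, let $k$ be a field and set
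\[
A=k[\![z_1,\dots,z_c]\!]/(z_1^2-z_2^3)\qquad\text{and}\qquad N=k.
\]
The ring $A\cong k[\![t^2,t^3]\!][\![z_3,\dots,z_c]\!]$ is a hypersurface domain of dimension $c-1$. It is Gorenstein, so $\Ext_A^{c-1}(k,A)\cong k$. Thus $N$ and $N\otimes_A\Ext_A^{c-1}(N,A)$ are both isomorphic to $k$, which is Cohen-Macaulay of grade $c-1$. However, $\pd_Ak=\infty$ because $A$ is not regular.

Consequently \cite[4.12]{CLMS} for $c\geq2$ and \cite[1.4]{CLMS} are vacuously true. This leaves Conjecture \ref{HWC} over complete intersections undecided, and it has no effect on Theorem \ref{main}.

\end{document}
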